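\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor={blue},citecolor={magenta}]{hyperref}

\theoremstyle{change}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\PGSp}{{\rm PGSp}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\mat}[4]{{\setlength{\arraycolsep}{0.8mm}\left[
\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\renewcommand{\labelenumi}{{\rm\roman{enumi})}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}
 {\hfill\qed\vspace{2ex}}

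\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\begin{center}
 {\bf\Large Local Maass relations without Sugano's formula}

 \vspace{3ex}
 \begin{minipage}{75ex}
  \small {\sc Abstract.} Pitale, Saha and Schmidt gave five equivalent descriptions of the spherical representations of Saito-Kurokawa type of $\PGSp_4$ over a $p$-adic field, among them a local form of the Maass relations. We give a short proof of their theorem which assumes no explicit formula for Bessel functions. The values of the Bessel function are arranged in an antisymmetric array, on which the two Hecke operators become the sum and the product of two copies of one three-term difference operator. The Maass relations then follow from the fact that the solutions of a certain recurrence are constant. A short proof of the classical Maass relations is also included.
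 \end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
Consider a Siegel cusp form $\Phi$ of weight $k$ for $\SSp_4(\Z)$, written as
$$
 \Phi(\mat{\tau}{z}{z}{\tau'})=\sum_{n,r,m}A(n,r,m)\,e^{2\pi i(n\tau+rz+m\tau')}.
$$
The \emph{Maass relations} are the identities
\begin{equation}\label{classicaleq}
 A(n,r,m)=\sum_{d\mid\gcd(n,r,m)}d^{k-1}A\Big(\frac{nm}{d^2},\frac rd,1\Big).
\end{equation}
By work of Maass, Andrianov and Zagier, presented in \cite{EZ}, they single out the span of the Saito-Kurokawa lifts. These lifts can also be recognized from their Hecke eigenvalues: at each prime $p$ they have $p^{\pm1/2}$ among their Satake parameters.

Pitale, Saha and Schmidt \cite{PSS} found a purely local link between the two properties. Their main theorem, restated as Theorem \ref{maintheorem} below, concerns a spherical representation of $\PGSp_4$ with a special Bessel model, over a local field whose residue field has $q$ elements. It says that the presence of the Satake parameters $q^{\pm1/2}$ is equivalent to each of four other conditions. One is membership in a list of representations. Another is a family of linear relations for the spherical Bessel function, the \emph{local Maass relations}. The remaining two are the first non-trivial relation in this family and, with one exception, a closed formula for certain values of the Bessel function.

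The proof in \cite{PSS} starts from Sugano's formula \cite{Su}, which expresses the generating series of the Bessel function as a rational function of two variables. The relations are converted into a polynomial identity, to be checked by expansion. The converse comes from factoring one coefficient, and the closed formula is studied through a recurrence of order four. We know of no other proof of the full theorem; Marzec's work on higher levels \cite{Ma} uses it as an input.

Here we prove the theorem, for split, inert and ramified tori at once, directly from the coset representatives of the two Hecke operators. We rescale the values of the Bessel function and extend them to an antisymmetric array $C(m,n)$, $m,n\geq0$. The two Hecke eigenvalue equations, with all their boundary terms, then read
$$
 (\Delta_1+\Delta_2)C=(x+y)C,\qquad\Delta_1\Delta_2C=xy\,C.
$$
Here $\Delta_1$ and $\Delta_2$ are a single three-term operator $\Delta$, applied to $m$ and to $n$, and $x,y$ encode the Satake parameters. The parameters $q^{\pm1/2}$ correspond to the eigenvalue $q+1$ of $\Delta$, whose eigenfunctions are the constants. This gives the local Maass relations in a few lines. Evaluation at $(0,1)$ gives the converse, and evaluation on the diagonal gives the closed formula and its exception.

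Several ingredients have a long history. Hecke recursions in degree $2$ go back to Andrianov \cite{An} and underlie Sugano's formula; Hafner and Walling \cite{HW} express them through sublattices and isotropic lines. Absorbing a boundary condition by antisymmetry is the reflection idea familiar from Karlin and McGregor \cite{KM}. For unramified tori, the antisymmetry is visible in the alternating sums of Bump, Friedberg and Furusawa \cite[Corollaries 1.8 and 1.9]{BFF}. What we add is the use of this symmetry in the recursions themselves, which makes it unnecessary to solve them first.

The last section treats the global application in \cite{PSS}, namely that \eqref{classicaleq} follows from the Satake parameters of a Saito-Kurokawa lift. There we take a known route, through a symmetry due to Heim \cite{He}, and give all the steps.

\vspace{3ex}\noindent
{\bf Notation}

\vspace{2ex}\noindent
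Throughout, $F$ is a non-archimedean local field of characteristic different from $2$; the residue characteristic is arbitrary. We write $\OF$ for its integers, $\p=\varpi\OF$ for the maximal ideal, and $q=|\OF/\p|$. We fix a character $\psi$ of $F$ which is trivial on $\OF$ but not on $\p^{-1}$. The normalized absolute value is $\nu$, and $\xi$ is the unramified character of $F^\times$ with $\xi(\varpi)=-1$.

The group $\GSp_4$ is taken with respect to $\mat{}{1_2}{-1_2}{}$, and $K=\GSp_4(\OF)$. For a symmetric $2\times2$-matrix $X$, $\lambda\in F^\times$ and $g\in\GL_2(F)$, put
$$
 u(X)=\mat{1_2}{X}{}{1_2},\qquad[\lambda,g]=\mat{\lambda g}{}{}{\det(g)\,{}^tg^{-1}},\qquad d_m=\mat{\varpi^m}{}{}{1}.
$$
The map $(\lambda,g)\mapsto[\lambda,g]$ is a homomorphism. Finally,
$$
 h(l,m)=[\varpi^{l+m},d_m]={\rm diag}(\varpi^{l+2m},\varpi^{l+m},1,\varpi^m).
$$

\section{Special Bessel functions}
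Let $\pi$ be an irreducible, admissible representation of $\GSp_4(F)$ which is trivial on the center and has a non-zero $K$-fixed vector. It is the spherical constituent of the representation obtained by normalized induction from an unramified character $\gamma$ of the standard Borel subgroup. With $\alpha=\gamma([\varpi,1_2])$ and $\beta=\gamma([1,d_1])$, the \emph{Satake parameters} of $\pi$ are $\alpha^{\pm1},\beta^{\pm1}$. They determine $\pi$, and by changing $\gamma$ we may call any one of them $\alpha$. We set
$$
 x=q^{1/2}(\alpha+\alpha^{-1}),\qquad y=q^{1/2}(\beta+\beta^{-1}).
$$

Let $S=\mat{a}{b/2}{b/2}{c}$ be invertible, and let $L$ be the quadratic $F$-algebra obtained by adjoining a square root of $b^2-4ac$. Put $\delta=-1$, $0$ or $1$ according as $L$ is an unramified field extension, a ramified one, or $F\oplus F$. As in \cite{PSS}, we normalize $S$ so that
\begin{equation}\label{standardeq}
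 a,b\in\OF,\qquad c\in\OF^\times,\qquad(b^2-4ac)\OF\text{ is the discriminant of the maximal order }\OF_L.
\end{equation}
Let $T$ be the group of $\tau\in\GL_2(F)$ with ${}^t\tau S\tau=\det(\tau)S$. Suppose that $\pi$ has a \emph{special Bessel model}, that is, a realization by right translations on functions with
$$
 B(u(X)[1,\tau]g)=\psi(\Tr(SX))B(g)\qquad\text{for all symmetric $X$ and all }\tau\in T.
$$
From now on $B$ is the $K$-fixed vector in this model, scaled so that $B(1)=1$. With $S_m=d_mSd_m$, conjugation by $h(l,m)$ gives
\begin{equation}\label{conjeq}
 B(h(l,m)u(X)g)=\psi(\varpi^l\,\Tr(S_mX))\,B(h(l,m)g).
\end{equation}
Taking $g=1$ and $X={\rm diag}(0,s)$, $s\in\OF$, we see that $B(h(l,m))=0$ for $l<0$.

We name representations as in \cite{RS}. Call $(\pi,L)$ \emph{exceptional} if $\delta=-1$ and $\pi=\chi1_{\GL(2)}\rtimes\chi^{-1}\xi$, where $\chi$ is unramified and $\chi(\varpi)=\pm i$. For $m\in\Z$, let $s_m(\alpha)$ be the Laurent polynomial $(\alpha^m-\alpha^{-m})/(\alpha-\alpha^{-1})$. The result to be proved is Theorem 2.1 of \cite{PSS}.

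\begin{theorem}[Pitale--Saha--Schmidt]\label{maintheorem}
 For $\pi$, $S$ and $B$ as above, each of these conditions implies the other four.
 \begin{enumerate}
  \item The Satake parameters of $\pi$ include $q^{\pm1/2}$.
  \item $\pi$ is $\chi1_{\GL(2)}\rtimes\chi^{-1}$ with $\chi$ unramified (type IIb), or $L(\nu\xi,\xi\rtimes\nu^{-1/2})$ (type Vd), or $L(\nu,1_{F^\times}\rtimes\nu^{-1/2})$ (type VId).
  \item $B(h(l,m))=\sum_{j=0}^lq^{-j}B(h(0,l+m-j))$ for all $l,m\geq0$.
  \item $B(h(1,0))=B(h(0,1))+q^{-1}$.
  \item The pair $(\pi,L)$ is not exceptional, and some Satake parameter $\alpha$ satisfies
   \begin{equation}\label{closedeq}
    q^{3m/2}B(h(0,m))=s_{m+1}(\alpha)-\delta q^{-1/2}s_m(\alpha)\qquad\text{for all }m\geq0.
   \end{equation}
 \end{enumerate}
\end{theorem}

\section{Hecke operators and a difference operator}
Let $H_1$ and $H_2$ be the Hecke operators of $Kh(1,0)K$ and $Kh(0,1)K$. Each sends $B$ to $g\mapsto\sum_rB(gr)$, where $rK$ runs through the cosets in the double coset. Let $g_0,\ldots,g_q$ be the matrices $\mat{1}{}{}{\varpi}$ and $\mat{\varpi}{s}{}{1}$, $s\in\OF/\p$, so that the $g_j\OF^2$ are the sublattices of index $q$ in $\OF^2$. Up to central factors, the standard representatives $r$ are as follows; see \cite[Sect.~6.1]{RS}, or \cite[(9), (10)]{HK} in classical notation.
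$$
 \begin{array}{ll@{\qquad\qquad}ll}
  \toprule
  H_1&\text{number}&H_2&\text{number}\\
  \midrule
  u(X)[\varpi,1_2]&q^3&u(X)[\varpi,g_j]&q^3\text{ for each }j\\
  {[\varpi^{-1},1_2]}&1&[\varpi^{-1},g_j]&1\text{ for each }j\\
  u(X)[1,g_j]&q\text{ for each }j&u(\varpi^{-1}Y)&q^2-1\\
  \bottomrule
 \end{array}
$$
The matrices $X$ have entries in $\OF$, which is all we need to know about them. The matrices $Y$ are symmetric lifts of the symmetric matrices of rank one over $\OF/\p$.

The table also gives the eigenvalues. The spherical vector $\varphi$ of the induced representation, with $\varphi(1)=1$, satisfies $\varphi(u(X)[\varpi^n,g])=(q^{-3/2}\alpha)^n\varphi([1,g])$ and $\sum_j\varphi([1,g_j])=y$. Summing $\varphi$ over the representatives, we find
\begin{equation}\label{eigeneq}
 H_1B=q(x+y)B,\qquad H_2B=(qxy+q^2-1)B.
\end{equation}

To evaluate the left hand sides we need a classical fact about quadratic orders. Put $\varepsilon_0=q-\delta$ and $\varepsilon_m=q$ for $m\geq1$. A line in $(\OF/\p)^2$ is \emph{isotropic} for $S_m$ if the quadratic form ${}^tvS_mv$ vanishes on it modulo $\p$, and \emph{anisotropic} otherwise.

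\begin{lemma}\label{latticelemma}
 Let $m\geq0$. Exactly $\varepsilon_m$ of the $q+1$ lines are anisotropic for $S_m$. We have $d_mg_j\in Td_{m'}\GL_2(\OF)$, where $m'=m+1$ if $g_j\OF^2$ reduces to an anisotropic line, and $m'=\max(m-1,0)$ otherwise.
\end{lemma}
\begin{proof}
Write $L=F+F\omega$ with $c\omega^2-b\omega+a=0$, and identify $v={}^t(v_1,v_2)\in F^2$ with $v_1\omega+v_2$. Then ${}^tvSv=cN_{L/F}(v)$, so $L^\times$ acts by elements of $T$. By \eqref{standardeq}, $\OF^2=\OF_L$, and $d_m\OF^2$ is the order $\OO_m=\OF+\varpi^m\OF_L$. The lattices $d_mg_j\OF^2$ are its sublattices $\Lambda=\OF v+\varpi\OO_m$ of index $q$.

The line belonging to $\Lambda$ is anisotropic exactly when $v$ has unit norm, that is, when $v\in\OO_m^\times$. In this case $\Lambda=v(\OF+\varpi\OO_m)=v\OO_{m+1}$. Otherwise $v$ lies in a maximal ideal of $\OO_m$, which contains $\varpi$ and therefore equals $\Lambda$. So the isotropic lines correspond to the ideals of index $q$. For $m\geq1$ the ring $\OO_m$ is local, and its only such ideal is $\varpi\OO_{m-1}$. The ring $\OO_0=\OF_L$ has $1+\delta$ such ideals, all of them principal.
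\end{proof}

Accordingly, we define an operator on sequences $f(0),f(1),\ldots$ by
$$
 (\Delta f)(m)=\begin{cases}
  (q-\delta)f(1)+(1+\delta)f(0)&\text{if }m=0,\\
  qf(m+1)+f(m-1)&\text{if }m\geq1.
 \end{cases}
$$
On functions of two variables, $\Delta_1$ and $\Delta_2$ denote $\Delta$ applied to the first and to the second variable. They commute. Let $C$ be the \emph{antisymmetric} function of $m,n\geq0$ with
$$
 C(m,m+l+1)=q^{l+m}B(h(l,m))\qquad\text{for }l,m\geq0.
$$

\begin{proposition}\label{keyprop}
 We have $(\Delta_1+\Delta_2)C=(x+y)C$ and $\Delta_1\Delta_2C=xy\,C$. Consequently,
 \begin{equation}\label{keyeq}
  (\Delta_1-t)(\Delta_2-t)C=(x-t)(y-t)C\qquad\text{for all }t\in\C.
 \end{equation}
\end{proposition}
\begin{proof}
Put $C^+(m,n)=q^{n-1}B([\varpi^{n-1},d_m])$ for all $m,n\geq0$. This equals $C(m,n)$ for $n\geq m$ and vanishes for $n\leq m$. By Lemma \ref{latticelemma},
$$
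 q^{n-1}\sum_jB([\varpi^{n-1},d_mg_j])=(\Delta_1C^+)(m,n).
$$
Both sides of each asserted identity are antisymmetric, so it is enough to check them at a point with $n>m$. Let $l=n-m-1$ and $h=h(l,m)=[\varpi^{n-1},d_m]$. When we sum $B(hr)$ over the table, the factors $u(X)$ drop out by \eqref{conjeq}. Thus
\begin{align*}
 q^{n-2}(H_1B)(h)&=qC^+(m,n+1)+C^+(m,n-1)+(\Delta_1C^+)(m,n),\\
 q^{n-2}(H_2B)(h)&=q(\Delta_1C^+)(m,n+1)+(\Delta_1C^+)(m,n-1)+q^{-1}G\,C(m,n),
\end{align*}
where $G=\sum_Y\psi(\varpi^{l-1}\Tr(S_mY))$. We may take $Y=s\,v\,{}^tv$, with $s\in(\OF/\p)^\times$ and one vector $v$ from each line. The sum over $s$ is $-1$ if $l=0$ and the line is anisotropic, and $q-1$ otherwise. Hence $G=q^2-1-q\eta$, where $\eta=\varepsilon_m$ if $l=0$ and $\eta=0$ if $l>0$. By \eqref{eigeneq}, at the point $(m,n)$,
$$
 (x+y)C=(\Delta_1+\Delta_2)C^+,\qquad xy\,C=\Delta_1\Delta_2C^+-\eta\,C.
$$
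Now $C$ and $C^+$ differ only at points $(m',n')$ with $m'>n'$. The expression $((\Delta_1+\Delta_2)C)(m,n)$ involves no such point. The expression $(\Delta_1\Delta_2C)(m,n)$ involves one only if $l=0$, and then only in the term $\varepsilon_mC(m+1,m)=-\eta\,C(m,n)$. So the two right hand sides equal $(\Delta_1+\Delta_2)C$ and $\Delta_1\Delta_2C$.
\end{proof}

\section{A proof of the local Maass relations}
We now prove Theorem \ref{maintheorem}. Since no $\varepsilon_m$ is zero, the kernel of $\Delta-t$ is one-dimensional for every $t\in\C$. It is spanned by the sequence $w_t$ with
\begin{equation}\label{weq}
 w_t(0)=1,\qquad w_t(1)=\frac{t-1-\delta}{q-\delta},\qquad qw_t(m+1)+w_t(m-1)=t\,w_t(m)\quad(m\geq1).
\end{equation}
In particular, the kernel of $D=\Delta-(q+1)$ consists of the constants. Condition i) says that $x$ or $y$ equals $q+1$. We write $D_1,D_2$ for $D$ acting in the two variables.

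\vspace{1ex}
i) $\Rightarrow$ iii) By \eqref{keyeq}, $D_2D_1C=0$, so $(D_1C)(m,n)$ does not depend on $n$. Hence the sequence $m\mapsto C(m,n+1)-C(m,n)$ is killed by $D$, and is constant. Its value at $m=n$ is $C(n,n+1)$. Summing over $n=m,\ldots,m+l$ gives
$$
 C(m,m+l+1)=\sum_{n=m}^{m+l}C(n,n+1),
$$
which is iii) multiplied by $q^{l+m}$.

\vspace{1ex}
iii) $\Rightarrow$ iv) Take $l=1$ and $m=0$.

\vspace{1ex}
iv) $\Rightarrow$ i) We have $(D_1C)(0,n)=(q-\delta)f(n)$ with $f(n)=C(1,n)-C(0,n)$. Since $f(0)=f(1)=-1$, we get $(Df)(1)=q(f(2)+1)$. So \eqref{keyeq}, for $t=q+1$ and at the point $(0,1)$, reads
\begin{equation}\label{defecteq}
 q^2(q-\delta)\big(B(h(0,1))-B(h(1,0))+q^{-1}\big)=(x-q-1)(y-q-1).
\end{equation}
If iv) holds, then $x$ or $y$ equals $q+1$.

\vspace{1ex}
i) $\Leftrightarrow$ ii) As in \cite{PSS}, this is read off from the classification \cite[Tables A.1 and A.7]{RS}. For unramified $\chi,\sigma$ with $\chi^2\neq\nu^{\pm1}$ and $\chi\neq\nu^{\pm3/2}$, the representation $\chi1_{\GL(2)}\rtimes\sigma$ is irreducible of type IIb, and its Satake parameters are the values of $\chi^2\sigma$, $\sigma$, $\nu^{\pm1/2}\chi\sigma$ at $\varpi$. With $\sigma=\chi^{-1}$ this yields all parameter sets $\{\alpha^{\pm1},q^{\pm1/2}\}$ except those with $\alpha=-q^{\pm1/2}$, $q^{\pm1/2}$ or $q^{\pm3/2}$. These belong, in order, to the representations of type Vd and VId in ii) and to the trivial representation, which has no Bessel model. We also see that $(\pi,L)$ is exceptional exactly when $\delta=-1$ and $\{x,y\}=\{0,-q-1\}$.

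\vspace{1ex}
i) $\Leftrightarrow$ v) By Proposition \ref{keyprop} we may set $E=(\Delta_2-x)C=(y-\Delta_1)C$. Taking $t=x$ and $t=y$ in \eqref{keyeq} gives $\Delta_1E=xE$ and $\Delta_2E=yE$. Since $E(0,0)=q-\delta$, it follows that
\begin{equation}\label{rankoneeq}
 E(m,n)=(q-\delta)w_x(m)w_y(n).
\end{equation}
Put $z_m=C(m,m+1)=q^mB(h(0,m))$. For $n=m$ this identity becomes
\begin{equation}\label{diagonaleq}
 qz_m-z_{m-1}=(q-\delta)w_x(m)w_y(m)\qquad(m\geq1).
\end{equation}
Formula \eqref{closedeq} says that $z_m=e_m$, where $e_m=q^{-m/2}(s_{m+1}(\alpha)-\delta q^{-1/2}s_m(\alpha))$. We have $e_{-1}=\delta$, $e_0=1$ and $qe_{m+1}+e_{m-1}=xe_m$. The sequence $qe_m-e_{m-1}$, $m\geq0$, obeys the same recurrence and begins with $q-\delta$ and $x-1-\delta$. By \eqref{weq} it equals $(q-\delta)w_x(m)$. As $z_0=e_0$, comparison with \eqref{diagonaleq} shows that \eqref{closedeq} is equivalent to
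\begin{equation}\label{producteq}
 w_x(m)\big(w_y(m)-1\big)=0\qquad\text{for all }m\geq1.
\end{equation}
If i) holds, label the parameters so that $y=q+1$. Then $w_y=1$ and $(\pi,L)$ is not exceptional, so v) holds.

For the converse, assume \eqref{producteq} and $y\neq q+1$. We must show that $(\pi,L)$ is exceptional. Since $w_y(1)\neq1$, we have $w_x(1)=0$, and so
$$
 x=1+\delta,\qquad w_x(2)=-q^{-1},\qquad w_x(3)=-xq^{-2},\qquad w_x(4)=(q-x^2)q^{-3}.
$$
Hence $w_y(2)=1$. The recurrence at $m=1$ gives $y\,w_y(1)=q+1$, that is, $(y-q-1)(y+q-\delta)=0$. Thus $y=\delta-q$. If $\delta=-1$, then $(\pi,L)$ is exceptional. If not, then $x\neq0$, so $w_y(3)=1$, and the recurrence at $m=2$ gives $w_y(1)=y-q$. Then $y(y-q)=q+1$, so $y=-1$ and $x=1+\delta=q$. But now $w_x(4)\neq0$, so $w_y(4)=1$, and the recurrence at $m=3$ gives $y=q+1$. This contradiction completes the proof of Theorem \ref{maintheorem}.\qed

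\vspace{2ex}
\noindent{\bf Remarks:}
\begin{enumerate}
 \item In the exceptional case $w_x$ vanishes at odd $m$ and $w_y(m)=(-1)^m$. Thus \eqref{producteq} holds, which explains the observation in \cite{PSS} that this case has to be excluded from v). The factorization in \eqref{defecteq} is the one obtained there by extracting a coefficient from Sugano's formula.
 \item Exchanging $x$ and $y$ in \eqref{rankoneeq} and subtracting gives
  $$
   (y-x)\,C(m,n)=(q-\delta)\big(w_x(m)w_y(n)-w_y(m)w_x(n)\big).
  $$
  For $x\neq y$ this is a determinantal form of the explicit formulas of \cite{Su} and \cite{BFF} for special Bessel models. From this viewpoint \eqref{diagonaleq} is the Christoffel-Darboux identity.
 \item The normalization $B(1)=1$ does not depend on Sugano's formula either. Proposition \ref{keyprop} holds for any scaling of $B$. If $B(1)=0$, then $E(0,0)=0$, so $E=0$, and therefore $C(m,n)=C(0,0)w_y(m)w_x(n)=0$. By Lemma \ref{latticelemma} and induction on the index of a lattice, the sets $Td_m\GL_2(\OF)$ cover $\GL_2(F)$. The Iwasawa decomposition then gives $B=0$.
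\end{enumerate}

\section{The classical Maass relations}
In \cite{PSS} the passage from local to global relations uses the uniqueness of certain local functionals. One can do without it, because the product $(x-q-1)(y-q-1)$ in \eqref{defecteq} is also, up to a constant, the square of a Petersson norm. This section is independent of Theorem \ref{maintheorem}, and we claim no novelty for its method. The symmetry $\Psi=0$ below is Heim's \cite{He}. Its connection with local representations goes back to Roberts and Schmidt \cite{RS2}; see \cite[Sect.~3.2]{FPRS} for the history. The step from the symmetry to \eqref{classicaleq} is in \cite[Lemma 1 and Corollary 1]{HK}, and Petersson products of translates of Saito-Kurokawa lifts are studied in \cite{AD}.

\begin{theorem}\label{globaltheorem}
 Let $\Phi$ be a cuspidal Hecke eigenform of weight $k$ for $\Gamma=\SSp_4(\Z)$ whose Satake parameters at every prime $p$ include $p^{\pm1/2}$, as is the case for a Saito-Kurokawa lift. Then \eqref{classicaleq} holds, and $A(n,r,m)$ depends only on $r^2-4nm$ and $\gcd(n,r,m)$.
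\end{theorem}
\begin{proof}
We normalize the weight $k$ slash operator so that scalars act trivially, divide Petersson products by the covolume of the group, and assume $\|\Phi\|=1$. Fix $p$ and put $N=(p+1)(p^2+1)$. The integral matrices of similitude $p$ form one $\Gamma$-double coset, with $N$ cosets. Those of similitude $p^2$ and rank one modulo $p$ form another, with $pN$ cosets. By \eqref{eigeneq}, the corresponding eigenvalues of $\Phi$ are $\lambda_1=p(x+y)$ and $\lambda_2=pxy+p^2-1$. The function $g\mapsto\langle\Phi|g,\Phi\rangle$ is $\Gamma$-bi-invariant, so it equals $\lambda_1/N$ on the first double coset and $\lambda_2/(pN)$ on the second.

Embed $\SL_2(\R)\times\SL_2(\R)$ in $\SSp_4(\R)$ in the usual way, the two factors belonging to $\tau$ and $\tau'$. Let $M_0,\ldots,M_p$ be the matrices $p^{-1/2}\mat{p}{}{}{1}$ and $p^{-1/2}\mat{1}{s}{}{p}$, $0\leq s<p$, and put
$$
 \Psi=\sum_j\Phi|(M_j\times1)-\sum_j\Phi|(1\times M_j).
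$$
Let $g,g'$ be two different matrices in this expression. If they come from different sums, then $p^{1/2}gg'^{-1}$ is integral and lies in the first double coset. If they come from the same sum, then $pgg'^{-1}$ lies in the second, since $pM_jM_{j'}^{-1}$ is integral of rank one modulo $p$ for $j\neq j'$. In particular, the groups $g^{-1}\Gamma g$ are commensurable, so $\|\Psi\|$ is defined. Using $\langle\Phi|g,\Phi|g'\rangle=\langle\Phi|gg'^{-1},\Phi\rangle$, we get
$$
 \|\Psi\|^2=2(p+1)\Big(1+\frac{\lambda_2}N-(p+1)\frac{\lambda_1}N\Big)=\frac{2p}{p^2+1}(x-p-1)(y-p-1)=0.
$$
The vanishing of the coefficient of $e^{2\pi i(n\tau+rz/\sqrt p+m\tau')}$ in $\Psi$ says that
\begin{equation}\label{prelationeq}
 A(n,r,pm)-p^{k-1}A(n/p,r/p,m)=A(pn,r,m)-p^{k-1}A(n,r/p,m/p)
\end{equation}
for $n,m\geq1$ and $r\in\Z$, where terms with a non-integral argument are zero.

By induction on the last argument, the relations \eqref{prelationeq} for all $p$ determine $A$ from the values $A(n,r,1)$. The right hand side of \eqref{classicaleq} has these same values at $m=1$. It also satisfies \eqref{prelationeq}: when it is substituted for $A$, the divisors that are multiples of $p$ cancel, and both sides become
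$$
 \sum_{d\mid\gcd(n,r,m),\;p\nmid d}d^{k-1}A(pnm/d^2,r/d,1).
$$
This proves \eqref{classicaleq}. Finally, two binary forms $(n,r,1)$ of equal discriminant are $\SL_2(\Z)$-equivalent, so $A(n,r,1)$ depends only on $r^2-4n$. The last assertion now follows from \eqref{classicaleq}.
\end{proof}

Theorem \ref{globaltheorem} contains Theorem 5.1 of \cite{PSS} and its corollary.

\end{document}
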